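\documentclass[11pt,oneside,a4paper]{amsart}

\usepackage{amsmath,amssymb}

\title{Deforming stability conditions one t-structure at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\P}{\mathcal P}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Q}{\mathcal Q}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\epsilon}
\newcommand{\lra}{\longrightarrow}
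\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Stab}{\operatorname{Stab}}

\begin{document}

\maketitle

\section{Introduction}

This paper gives a short proof of Bridgeland's theorem
\cite[Theorem 1.2]{Br} that the locally-finite stability conditions on a
triangulated category form a manifold, with the central charge as a local
coordinate. The theorem is proved in its original generality: the
Grothendieck group is arbitrary and no support property is assumed.
The argument works directly from the axioms of a triangulated category, and
every lemma it needs is proved below.

\subsection{}\label{model}
The idea is easiest to see in an abelian category $\A$ of finite length.
Suppose that a homomorphism $W\colon K(\A)\to\C$ sends every nonzero object
into the open upper half-plane. The Harder-Narasimhan filtration of an object
$E$ is usually built by splitting off a semistable piece of extreme phase and
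repeating. One can instead fix $t\in[0,1]$ and look only at the real-valued
function
\[\theta_t=\Im\big(e^{-i\pi t}\,W\big).\]
There is a largest subobject $E_t\subset E$ all of whose nonzero quotients
have $\theta_t>0$, and every subobject of $E/E_t$ has $\theta_t\leq 0$. As $t$
varies the subobjects $E_t$ form a chain. This chain is necessarily finite,
and it is the Harder-Narasimhan filtration.

The second method is well suited to deformations. When a central charge is
perturbed, the truncation at phase $t$ needs correcting only in a narrow band
of phases around $t$, and narrow bands are where local-finiteness provides
chain conditions.

\subsection{}
Let $\D$ be an essentially small triangulated category with Grothendieck group
$K(\D)$. The following notions are from \cite{Br}.

\begin{defn}\label{def}
A \emph{slicing} $\P$ of $\D$ is a family of full additive subcategories
$\P(\phi)$, indexed by $\phi\in\R$, such that
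\begin{itemize}
\item[(a)] $\P(\phi+1)=\P(\phi)[1]$,
\item[(b)] $\Hom(\P(\phi),\P(\psi))=0$ whenever $\phi>\psi$,
\item[(c)] every nonzero object has a \emph{Harder-Narasimhan filtration}, that
is, a finite filtration with nonzero factors $A_j\in\P(\phi_j)$, where
$\phi_1>\cdots>\phi_n$.
\end{itemize}
A \emph{stability condition} is a pair $(Z,\P)$, where $\P$ is a slicing and
the \emph{central charge} $Z\colon K(\D)\to\C$ is a homomorphism sending the
nonzero objects of each $\P(\phi)$ into the ray $\R_{>0}\,e^{i\pi\phi}$.
\end{defn}

Write $\Stab(\D)$ for the set of stability conditions which are locally-finite
(Definition \ref{lf}). Its topology is recalled in Section \ref{topology}.

\begin{thm}[Bridgeland]\label{main}
Let $\Sigma$ be a connected component of $\Stab(\D)$. Then the assignment
$(Z,\P)\mapsto Z$ is a local homeomorphism $\ZZ\colon\Sigma\to V(\Sigma)$,
where $V(\Sigma)$ is a linear subspace of $\Hom_{\Z}(K(\D),\C)$ carrying a
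linear topology which depends only on $\Sigma$.
\end{thm}

Restricting $\ZZ$ to the preimage of a finite-dimensional linear subspace, one
sees that the stability conditions with central charge in that subspace form a
finite-dimensional complex manifold. This covers the case of numerical
stability conditions \cite[Corollary 1.3]{Br}.

\subsection{}
The substance of Theorem \ref{main} is that a homomorphism $W$ close to $Z$ is
the central charge of a nearby stability condition. Bridgeland's proof
\cite[Section 7]{Br} starts from the new semistable objects. It defines them
inside a two-parameter family of thin quasi-abelian categories, and shows that
for suitably enveloped objects the choice of category does not matter. It then
adapts the construction of maximally destabilising quotients
\cite[Proposition 2.4]{Br} to this setting. The phases move during that
construction, and two auxiliary classes of objects are needed to keep them away
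from the edges of the category \cite[Lemma 7.7]{Br}. The new t-structures are
deduced from the resulting filtrations.

Here the order is reversed. For each $t$, one choice of a maximal subobject
gives the new truncation at phase $t$ (Lemma \ref{cut}). One vanishing
statement (Lemma \ref{hom}) shows both that these truncations come from
t-structures and that the t-structures are nested. The filtrations then exist
for the reason given in Section \ref{model}. Since $t$ stays fixed while the
truncation is constructed, there are no moving phases to control. There is also
no need to compare different notions of semistability, or to construct
destabilising quotients. The constants improve as well: to move phases by
$\e$ it is enough to have chain conditions on bands of any radius greater than
$\e$, where \cite{Br} asks for a radius greater than $4\e$.

A different short proof was given by Bayer \cite{Ba}, for central charges which
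factor through a lattice of finite rank and satisfy the support property. He
varies the real and imaginary parts separately, and uses the discreteness of
the lattice to show that Harder-Narasimhan polygons have finitely many
vertices. His result includes an effective statement about quadratic forms,
which I do not address, but it does not cover Theorem \ref{main} in the
generality stated above.

\subsection*{Notation}
Subcategories are full, closed under isomorphism, and contain the zero objects.
Distinguished triangles are written $A\to E\to B$. Given objects or classes of
objects $\A$ and $\B$, the class $\A*\B$ consists of the middle terms of such
triangles with $A\in\A$ and $B\in\B$. A subcategory $\A$ is extension-closed if
$\A*\A\subset\A$. Rotating a triangle shows that
\[E\in A*B\quad\implies\quad A\in B[-1]*E\ \text{ and }\ B\in E*A[1].\]
The octahedral axiom implies that $*$ is associative, and gives the following
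rule.
\begin{itemize}
\item[(O)] The cone of a morphism $f\colon X\to Y$ lies in $N_1*\cdots*N_k$ if
and only if $f$ is a composite $X=I_0\to I_1\to\cdots\to I_k=Y$ of morphisms
with cones $N_1,\dots,N_k$.
\end{itemize}
When $X=0$ such a sequence is called a filtration of $Y$ with factors $N_j$.

\subsection*{Acknowledgements}
Several ingredients are borrowed. Testing stability with a real linear function
goes back to King \cite{Ki}, and the torsion pairs behind Section \ref{model}
appear in work of Baumann, Kamnitzer and Tingley \cite[Section 3]{BKT}. The
passage from a torsion pair to a t-structure is modelled on the tilting of
Happel, Reiten and Smal\o\ \cite{HRS}. Treffinger \cite{Tr} showed that a chain
of torsion classes satisfying finiteness conditions defines a slicing of an
abelian category; formula \eqref{Q} and Lemma \ref{hn} are triangulated
versions of his construction. Sections \ref{slicings} and \ref{topology}
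reprove what is needed of \cite[Lemmas 4.3, 6.1, 6.2, 6.4]{Br}, and claim no
originality. The contribution of this paper is the direct construction of the
deformed t-structures in Section \ref{deform}.

% ********************************************************************

\section{Slicings and chain conditions}\label{slicings}

This section collects the elementary facts needed to state the local-finiteness
condition and to use it.

Let $\P$ be a slicing, and take a filtration of $E\neq 0$ as in Definition
\ref{def}(c). The map $A_1\to E$ is nonzero, since otherwise $A_1$ would be a
summand of an object of $(A_2*\cdots*A_n)[-1]$, contrary to axiom (b). Dually
$E\to A_n$ is nonzero. So the extreme phases $\phi^+_\P(E)=\phi_1$ and
$\phi^-_\P(E)=\phi_n$ are given by
\begin{equation}\label{extreme}
\begin{aligned}
\phi^+_\P(E)&=\max\{\phi:\Hom(\P(\phi),E)\neq 0\},\\
\phi^-_\P(E)&=\min\{\phi:\Hom(E,\P(\phi))\neq 0\}.
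\end{aligned}
\end{equation}
For an interval $I$, let $\P(I)$ consist of the zero objects and the objects
whose extreme phases both lie in $I$. I use abbreviations such as $\P({>}t)$
for $\P((t,\infty))$. By \eqref{extreme}, $\P(I)$ is extension-closed. If $I$
is the disjoint union of intervals $I_1$ and $I_2$, with $I_1$ lying above
$I_2$, then the axioms give
\[\Hom(\P(I_1),\P(I_2))=0,\qquad \P(I)=\P(I_1)*\P(I_2).\]

The distance $d(\P,\Q)\in[0,\infty]$ between two slicings is the supremum of
the numbers $|\phi^+_\P(E)-\phi^+_\Q(E)|$ and $|\phi^-_\P(E)-\phi^-_\Q(E)|$
over all $E\neq 0$.

\begin{lemma}\label{dist}
If $\Q(t)\subset\P([t-\e,t+\e])$ for all $t$, then $d(\P,\Q)\leq\e$.
\end{lemma}

\begin{proof}
Put $t=\phi^+_\Q(E)$. Then $E$ lies in $\P({\leq}t+\e)$, and receives a nonzero
map from an object of $\Q(t)\subset\P({\geq}t-\e)$. Hence
$|\phi^+_\P(E)-t|\leq\e$. The case of $\phi^-$ is dual.
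\end{proof}

Now let $\CC=\P((a,b))$ with $0<b-a\leq 1$. A morphism in $\CC$ is a
\emph{strict monomorphism} if it is the kernel of some morphism in $\CC$, and
it then defines a \emph{strict subobject} of its target. An inclusion between
two strict subobjects of an object is again a kernel, hence strict. One says
that $\CC$ has \emph{finite length} if no object has an infinite strictly
increasing or strictly decreasing sequence of strict subobjects. In that case
every nonempty family of strict subobjects of an object has a maximal and a
minimal member, and every totally ordered family is finite.

\begin{lemma}\label{strict}
A morphism in $\CC$ is a strict monomorphism if and only if its cone lies in
$\CC$.
\end{lemma}

\begin{proof}
There are no nonzero maps from $\CC$ to $\P({\leq}a)$, which contains
$\CC[-1]$. So in a triangle $A\to E\to B$ with vertices in $\CC$, the first map
is the kernel of the second.

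Conversely, let $g\colon E\to F$ be a morphism in $\CC$. Its cone lies in
$\P((a,b+1))=\CC[1]*\P((a,a+1])$. By (O), $g$ factors as $E\to B\to F$, where
there are triangles
\[A\lra E\lra B,\qquad M\lra B\lra F,\]
with $A\in\CC$ and $M\in\P({\leq}a)$. The first gives $B\in\P({>}a)$ and the
second gives $B\in\P({<}b)$, so $B\in\CC$. Since $\Hom(\CC,M)=0$, the map
$B\to F$ is a monomorphism in $\CC$. The kernel of $g$ is therefore $A\to E$,
whose cone is $B$.
\end{proof}

The cone of a strict monomorphism $A\to E$ is called a \emph{strict quotient}
of $E$. The lemma and (O) show that strict monomorphisms are closed under
composition. The lemma also shows that if one category of the above form is
contained in another, possibly for a different slicing, then finite length
passes from the larger to the smaller.

\begin{defn}\label{lf}
A slicing $\P$, or a stability condition $(Z,\P)$, is \emph{locally-finite} if
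for some $\eta\in(0,\frac12]$ all the categories $\P((t-\eta,t+\eta))$ with
$t\in\R$ have finite length. I call such an $\eta$ a \emph{finiteness radius}
for $\P$.
\end{defn}

% ********************************************************************

\section{The topology and the central charge map}\label{topology}

Here I recall the topology on $\Stab(\D)$ and check that $\ZZ$ is locally
injective. Given $\sigma=(Z,\P)\in\Stab(\D)$ and a homomorphism
$U\colon K(\D)\to\C$, put
\[\|U\|_\sigma=\sup\big\{|U(E)|/|Z(E)| : 0\neq E\in\P(\phi),\ \phi\in\R\big\}
\in[0,\infty].\]
The categories $\P(\phi)$ generate $K(\D)$, so this is a norm on the subspace
$V_\sigma$ where it is finite. Clearly $Z\in V_\sigma$. For $0<\e<\frac14$ set
\[B_\e(\sigma)=\{(W,\Q)\in\Stab(\D):\|W-Z\|_\sigma<\sin(\pi\e),\
d(\P,\Q)<\e\}.\]

\begin{lemma}\label{norms}
If $\tau=(W,\Q)$ lies in $B_\e(\sigma)$, then $\|\cdot\|_\sigma$ and
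$\|\cdot\|_\tau$ are equivalent: each is bounded by a constant multiple of the
other.
\end{lemma}

\begin{proof}
Put $c=\cos(\pi\e)$ and $s=\sin(\pi\e)$, so that $c>s$. A nonzero object
$E\in\Q(t)$ has Harder-Narasimhan factors $A_j$ for $\P$ whose phases are
within $\e$ of $t$. Thus
\[|W(E)|=\sum_j\Re\big(e^{-i\pi t}\,W(A_j)\big)\geq(c-s)\sum_j|Z(A_j)|,\]
and applying $U$ to the same factors gives
$(c-s)\|U\|_\tau\leq\|U\|_\sigma$. In the same way, the factors $B_j$ for $\Q$
of a nonzero object $E\in\P(t)$ satisfy
\[c\sum_j|W(B_j)|\leq|W(E)|\leq(1+s)|Z(E)|,\]
which gives $c\,\|U\|_\sigma\leq(1+s)\|U\|_\tau$.
\end{proof}

By the lemma and the triangle inequality, if $\tau\in B_\e(\sigma)$ then
$B_\delta(\tau)\subset B_\e(\sigma)$ for all small $\delta$. The sets
$B_\e(\sigma)$ are therefore a basis for a topology, and this is the topology
of \cite[Section 6]{Br}. The equivalence class of $\|\cdot\|_\sigma$ is locally
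constant in $\sigma$. So the space $V_\sigma$, with its norm topology, is the
same for all $\sigma$ in a connected component $\Sigma$. This is the space
$V(\Sigma)$ of Theorem \ref{main}.

\begin{lemma}\label{unique}
Two stability conditions $(Z,\P)$ and $(Z,\Q)$ with $d(\P,\Q)<1$ are equal.
\end{lemma}

\begin{proof}
An object $E\in\P(t)$ fits into a triangle $A\to E\to B$ with
$A\in\Q((t,t+1))$ and $B\in\Q({\leq}t)$. The bound on the distance gives
$A\in\P({>}t-1)$, and also $A\in B[-1]*E\subset\P({\leq}t)$. If $A$ were
nonzero then $\Im(e^{-i\pi t}Z(A))$ would be positive when computed from $\Q$,
and non-positive when computed from $\P$. Hence $E\in\Q({\leq}t)$, and dually
$E\in\Q({\geq}t)$. Thus $\P(t)\subset\Q(t)$, and the reverse inclusion holds by
symmetry.
\end{proof}

% ********************************************************************

\section{Deformations of t-structures}\label{deform}

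What remains is to lift a deformation of the central charge. The original
central charge plays no part in this, so the result is stated for a slicing.

\begin{thm}\label{lift}
Let $\P$ be a locally-finite slicing with finiteness radius $\eta$, and let
$0<\e<\min(\eta,\frac14)$. Suppose $W\colon K(\D)\to\C$ is a homomorphism such
that for all $\phi\in\R$ and all $0\neq E\in\P(\phi)$,
\[W(E)\in\R_{>0}\,e^{i\pi\psi}\quad\text{for some }
\psi\in(\phi-\e,\phi+\e).\]
Then $W$ is the central charge of a locally-finite stability condition $(W,\Q)$
with $d(\P,\Q)\leq\e$.
\end{thm}

The proof consists of four lemmas. For $t\in\R$ put
\[\theta_t=\Im\big(e^{-i\pi t}\,W\big),\qquad \CC_t=\P((t-\e,t+\e)).\]
The category $\CC_t$ has finite length. An open sector of angle at most $\pi$
is closed under addition, so if $b-a\leq1-2\e$ then
\begin{equation}\label{sector}
0\neq E\in\P([a,b])\implies W(E)\in\R_{>0}\,e^{i\pi\psi}
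\text{ for some }\psi\in(a-\e,b+\e).
\end{equation}
In particular
\begin{equation}\label{sign}
\theta_t\geq0\text{ on }\P([t+\e,t+1-\e]),\qquad
\theta_t\leq0\text{ on }\P([t-1+\e,t-\e]).
\end{equation}

\begin{defn}
An object of $\CC_t$ is \emph{$t$-positive} if $\theta_t>0$ on all its nonzero
strict quotients in $\CC_t$. It is \emph{$t$-negative} if $\theta_t\leq0$ on all
its strict subobjects in $\CC_t$.
\end{defn}

\begin{lemma}\label{hom}
If $X$ is $s$-positive and $Y$ is $t$-negative, with $s\geq t$, then
$\Hom(X,Y)=0$.
\end{lemma}

\begin{proof}
Suppose $f\colon X\to Y$ is nonzero. Then $s-\e<t+\e$. The cone of $f$ lies in
$Y*X[1]\subset\P((t-\e,s+1+\e))$, and hence in $N_1*N_2*N_3*N_4$ for some
\[N_1\in\CC_s[1],\quad N_2\in\P([s+\e,s+1-\e]),\quad
N_3\in\P([t+\e,s+\e)),\quad N_4\in\CC_t.\]
Use (O) to write $f$ as a composite of maps with these cones,
\[X\lra I_1\lra I_2\lra I_3\lra Y.\]
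The objects $I_j$ are nonzero because $f$ is. They lie in $\P({>}s-\e)$ because
$X$, $N_1$, $N_2$ and $N_3$ do, and in $\P({<}t+\e)$ because $Y$, $N_4[-1]$,
$N_3[-1]$ and $N_2[-1]$ do. So they lie in
$\P((s-\e,t+\e))=\CC_s\cap\CC_t$.

By Lemma \ref{strict}, $I_1$ is a strict quotient of $X$ in $\CC_s$, and $I_3$
is a strict subobject of $Y$ in $\CC_t$. Since $s+\e<t+3\e<t+1-\e$, the
inequalities \eqref{sign} give
\[\theta_s(I_2)=\theta_s(I_1)+\theta_s(N_2)>0,\qquad
\theta_t(I_2)=\theta_t(I_3)-\theta_t(N_3)\leq0.\]
By \eqref{sector}, $W(I_2)$ has a phase $\psi\in(s-2\e,t+2\e)$, which is within
$\frac12$ of both $s$ and $t$. The two inequalities now say that
$s<\psi\leq t$, a contradiction.
\end{proof}

Let $\T_t$ be the smallest extension-closed subcategory containing
$\P({\geq}t+\e)$ and the $s$-positive objects for all $s\geq t$. Let $\F_t$ be
the smallest one containing $\P({\leq}t-\e)$ and the $s$-negative objects for
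all $s\leq t$. As $t$ increases $\T_t$ shrinks and $\F_t$ grows, and
\begin{equation}\label{bounds}
\T_t\subset\P({>}t-\e),\qquad \F_t\subset\P({<}t+\e).
\end{equation}
The identity $\theta_{t+1}(E[1])=\theta_t(E)$ gives $\T_{t+1}=\T_t[1]$ and
$\F_{t+1}=\F_t[1]$. Finally
\[\Hom(\T_t,\F_t)=0,\]
as one checks on generators using Lemma \ref{hom} and \eqref{bounds}. The next
lemma shows that each pair $(\T_t,\F_t)$ is a t-structure.

\begin{lemma}\label{cut}
For every $E\in\D$ and $t\in\R$ there is a triangle $A\to E\to B$ with
$A\in\T_t$ and $B\in\F_t$. If $E\in\P([t-\frac12,t+\frac12])$ it can be chosen
so that $\theta_t(A)\geq0\geq\theta_t(B)$.
\end{lemma}

\begin{proof}
Suppose first that $E\in\CC_t$, and work in $\CC_t$. Among the strict
subobjects $A\subset E$ with $A\in\T_t$ and $\theta_t(A)\geq0$, which include
zero, choose a maximal one. It is enough to show that the corresponding
quotient $B$ is $t$-negative.

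If it is not, choose a minimal strict subobject $X\subset B$ with
$\theta_t(X)>0$. Every proper strict subobject of $X$ has $\theta_t\leq0$, so
$X$ is $t$-positive. By (O) the map $A\to E$ factors as $A\to A'\to E$, with
cones $X$ and $B/X$. Then $A'\in A*X$ is a strictly larger strict subobject of
$E$, with $A'\in\T_t$ and $\theta_t(A')>0$. This contradicts the choice of $A$.

A general object $E$ lies in $E^+*E^0*E^-$, with $E^+\in\P({\geq}t+\e)$,
$E^0\in\CC_t$ and $E^-\in\P({\leq}t-\e)$. If $A^0\to E^0\to B^0$ is the triangle
just constructed, then
\[E\in(E^+*A^0)*(B^0*E^-)\subset\T_t*\F_t.\]
The statement about signs follows by applying \eqref{sign} to $E^+$ and $E^-$.
\end{proof}

For $a<b$ put $\D(a,b)=\T_a\cap\F_b$, and define
\begin{equation}\label{Q}
\Q(t)=\bigcap_{a<t<b}\D(a,b).
\end{equation}
These subcategories are extension-closed, hence additive, and they satisfy
axiom (a) of Definition \ref{def}. Axiom (b) holds because $\Q(s)\subset\T_c$
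and $\Q(t)\subset\F_c$ whenever $s>c>t$. From \eqref{bounds} one gets
\begin{equation}\label{near}
\D(a,b)\subset\P((a-\e,b+\e)),\qquad \Q(t)\subset\P([t-\e,t+\e]).
\end{equation}

\begin{lemma}\label{phase}
If $0\neq E\in\Q(t)$ then $W(E)\in\R_{>0}\,e^{i\pi t}$.
\end{lemma}

\begin{proof}
Take $s$ with $|s-t|<\frac14$. By \eqref{near} and Lemma \ref{cut} there is a
triangle $A\to E\to B$ with $A\in\T_s$, $B\in\F_s$ and
$\theta_s(A)\geq0\geq\theta_s(B)$. If $s<t$ then $B\in E*A[1]\subset\T_s$, so
$B=0$ and $\theta_s(E)\geq0$. If $s>t$ then $A\in B[-1]*E\subset\F_s$, so $A=0$
and $\theta_s(E)\leq0$. By continuity $\theta_t(E)=0$. But by \eqref{sector},
$W(E)$ is nonzero and has a phase within $2\e$ of $t$, so this phase is $t$.
\end{proof}

\begin{lemma}\label{hn}
The subcategories $\Q(t)$ satisfy axiom (c) of Definition \ref{def}.
\end{lemma}

\begin{proof}
If $E\in\D(a,b)$ and $a<t<b$, then in the triangle of Lemma \ref{cut} one has
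$A\in B[-1]*E\subset\F_b$ and $B\in E*A[1]\subset\T_a$. Thus
\begin{equation}\label{split}
\D(a,b)\subset\D(t,b)*\D(a,t).
\end{equation}
I claim that each nonzero $E\in\D(a,b)$ lies in $\Q(t_1)*\cdots*\Q(t_n)$ for
some $b\geq t_1\geq\cdots\geq t_n\geq a$. This will suffice, since every object
lies in some $\D(a,b)$, and neighbouring factors of equal phase can be merged.
By repeated use of \eqref{split} one may assume that $b-a\leq2(\eta-\e)$. Then
the category $\CC=\P((a-\e,b+\e))$, which contains $\D(a,b)$, has finite length.

Consider filtrations of $E$ with nonzero factors $F_j\in\D(c_j,c_{j-1})$, where
\[b=c_0>c_1>\cdots>c_n=a,\]
starting from the trivial one with $n=1$. Suppose that for some $j$ and $t$ the
factor $F_j$ lies in neither $\T_t$ nor $\F_t$. Then $c_j<t<c_{j-1}$, and
\eqref{split} breaks $F_j$ into two nonzero pieces. By (O) this inserts a new
term into the filtration. If such insertions could continue for ever, then by
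Lemma \ref{strict} the terms would form an infinite totally ordered family of
strict subobjects of $E$ in $\CC$.

So the process stops. At that point, for every $t$, each $F_j$ lies in exactly
one of $\T_t$ and $\F_t$. Hence $F_j\in\Q(t_j)$, where
\[t_j=\sup\{t:F_j\in\T_t\}\in[c_j,c_{j-1}].\qedhere\]
\end{proof}

Thus $(W,\Q)$ is a stability condition, and $d(\P,\Q)\leq\e$ by \eqref{near} and
Lemma \ref{dist}. It is locally-finite because, with $\delta=\eta-\e$, each
category $\Q((t-\delta,t+\delta))$ is contained in $\P((t-\eta,t+\eta))$. This
proves Theorem \ref{lift}.

\begin{proof}[Proof of Theorem \ref{main}]
Take $\sigma=(Z,\P)\in\Stab(\D)$ with finiteness radius $\eta$, and let
$0<\e<\min(\eta,\frac14)$. Suppose $\|W-Z\|_\sigma<\sin(\pi\e)$, and choose
$0<\e'<\e$ with $\|W-Z\|_\sigma<\sin(\pi\e')$. For $0\neq E\in\P(\phi)$ the
number $W(E)$ is then nonzero, and makes an angle less than $\pi\e'$ with
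$Z(E)$. Theorem \ref{lift}, applied with $\e'$, gives a point
$(W,\Q)\in B_\e(\sigma)$. By Lemma \ref{unique} it is the only point of
$B_\e(\sigma)$ with central charge $W$. So for all small $\e$ the map $\ZZ$
restricts to a bijection
\begin{equation}\label{ball}
B_\e(\sigma)\lra\{W\in V_\sigma:\|W-Z\|_\sigma<\sin(\pi\e)\}.
\end{equation}

Now fix a component $\Sigma$. Let $\Omega\supset\Sigma$ be the set of stability
conditions whose norms are equivalent to those of the points of $\Sigma$; it is
open by Lemma \ref{norms}. At each point of $\Omega$, the bijections
\eqref{ball} match a basis of neighbourhoods with a basis of neighbourhoods in
$V(\Sigma)$. Hence $\ZZ\colon\Omega\to V(\Sigma)$ is continuous, open and
locally injective, that is, a local homeomorphism. In particular $\Omega$ is
locally connected. Its component $\Sigma$ is therefore open, and the
restriction of $\ZZ$ to $\Sigma$ is a local homeomorphism too.
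\end{proof}

The surjectivity of \eqref{ball} is the deformation result
\cite[Theorem 7.1]{Br}, in the form needed for Theorem \ref{main} and quoted,
for instance, in \cite{CP}. The hypothesis printed in \cite{Br} is the slightly
weaker one that $|W(E)-Z(E)|<\sin(\pi\e)|Z(E)|$ for each nonzero
$E\in\P(\phi)$. Theorem \ref{lift} applies under that hypothesis too, and gives
$d(\P,\Q)\leq\e$ where \cite{Br} has a strict inequality. The following example
shows that equality must then be allowed.

\begin{example}
Let $\D$ be the bounded derived category of $\mathbb N$-graded vector spaces of
finite total dimension, with simple objects $S_n$. Let $(Z,\P)$ be the
locally-finite stability condition with $S_n\in\P(0)$ and $Z(S_n)=1$. Choose
positive numbers $\e_n$ increasing strictly to $\e<\frac14$, and set
$W(S_n)=\cos(\pi\e_n)\,e^{i\pi\e_n}$. Then $|W(S_n)-Z(S_n)|=\sin(\pi\e_n)$, so
the weaker hypothesis holds. All triangles in $\D$ split, so for any stability
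condition $(W,\Q)$ the indecomposable object $S_n$ lies in some $\Q(t)$, and
necessarily $t\in\e_n+2\Z$. Hence $d(\P,\Q)\geq\e$.
\end{example}

% ********************************************************************

\end{document}
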